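\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\delta}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
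\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Arithmetic and Dynamical Degrees on Fibrations]{Arithmetic and Dynamical Degrees on Abelian and Semiabelian Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that a Zariski dense orbit of a rational self-map over $\Qbar$ has arithmetic degree equal to the dynamical degree of the map. It is known for abelian and semiabelian varieties. We prove the relative form of these results over an arbitrary base, allowing degenerate fibers: the equality holds whenever the dynamical degree exceeds that of the base map. This is shown for all rational maps preserving an abelian fibration and all morphisms preserving a semiabelian fibration. We deduce the same for Fano contractions of smooth varieties, and prove the conjecture for affine maps of homogeneous spaces. We also show that the full conjecture implies the dynamical Mordell--Lang conjecture, and that it is false over $\mathbb F_p(t)$.
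\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety, by which we mean an irreducible quasi-projective variety over $\Qbar$, and let $\f:X\rto X$ be a dominant rational map. Fix a projective embedding of $X$, with hyperplane class $H$ and Weil height $h$, and put $h_X=\max\{1,h\}$.

\begin{definition}
The \emph{dynamical degree} of $\f$ is
\[
\dd(\f)=\lim_{n\to\infty}\bigl((\f^n)^*H\cdot H^{\dim X-1}\bigr)^{1/n},
\]
the intersection being taken on the closure of the graph of $\f^n$. If $X$ is a point we put $\dd(\f)=1$.
\end{definition}

\begin{definition}
Suppose that the orbit of $x\in X$ avoids the indeterminacy locus of $\f$, as we assume of every orbit below. We write $\la(\f,x)$ and $\ua(\f,x)$ for the lower and upper limits of $h_X(\f^n(x))^{1/n}$. When they agree, their value is the \emph{arithmetic degree} $\alpha(\f,x)$.
\end{definition}

One always has
\begin{equation}\label{upper}
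\ua(\f,x)\le\dd(\f);
\end{equation}
see \cite{KS1}, \cite[Theorem 1.4]{M1} and \cite[Proposition 3.11]{JSXZ}.

\begin{conjecture}[Kawaguchi--Silverman \cite{KS1}]\label{ksc}
If the orbit of $x$ is Zariski dense, then $\alpha(\f,x)$ exists and equals $\dd(\f)$.
\end{conjecture}

This was proved for isogenies of abelian varieties in \cite{KS2}, for all dominant self-maps of abelian varieties by Silverman \cite{S}, and for self-morphisms of semiabelian varieties by Matsuzawa and Sano \cite{MS}. Other cases are surveyed in \cite{M3}. Our aim is to let the abelian or semiabelian variety move in a family whose base carries arbitrary dynamics.

\begin{definition}
An \emph{invariant fibration} for $\f$ is a dominant rational map $\pi:X\rto B$ whose geometric generic fiber $Y$ is irreducible of dimension $r\ge1$, together with a rational map $\psi:B\rto B$ such that $\pi\circ\f=\psi\circ\pi$. The \emph{relative degree} $\deg_\pi(\f^n)$ is the number $(\f^n)^*H\cdot H^{r-1}$, computed on the generic fiber.
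\end{definition}

The product formula \cite{DN,Dang} says that
\begin{equation}\label{product}
\dd(\f)=\max\Bigl\{\dd(\psi),\ \lim_{n\to\infty}\deg_\pi(\f^n)^{1/n}\Bigr\}.
\end{equation}
When $\dd(\f)=\dd(\psi)$, the expected height growth should already be visible on $B$. Our main result treats the other case. Generically finite maps are not required to be dominant.

\begin{theorem}\label{main}
Let $\pi:X\rto B$ be an invariant fibration for $\f$ satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] $Y$ admits a generically finite rational map to an abelian variety.
\item[(ii)] The maps $\f,\psi,\pi$ are morphisms, and $Y$ admits a generically finite morphism to a semiabelian variety.
\item[(iii)] The maps $\f,\psi,\pi$ are morphisms, $X$ is smooth and projective, $B$ is normal and projective, $Y$ is rationally connected, and some ample divisor $H_X$ on $X$ has $\f^*H_X$ numerically proportional to $H_X$ on $Y$.
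\end{enumerate}
Let $x\in X$ have Zariski dense orbit. If $\dd(\f)>\dd(\psi)$, then
\[
\alpha(\f,x)=\dd(\f).
\]
In case \textup{(i)}, with no assumption on dynamical degrees, there is a $c>0$ such that $h_X(\f^n(x))\ge c\deg_\pi(\f^n)$ for all $n\ge0$.
\end{theorem}

Taking $B$ to be a point in (i) and (ii) recovers the equalities $\alpha=\dd$ of \cite{S} and \cite{MS}, which are not used in our proof.

\begin{corollary}\label{cor}
Conjecture~\ref{ksc} holds for $\f$ in each of the following cases.
\begin{enumerate}
\item[(a)] There is a fibration as in Theorem~\ref{main}, the conjecture holds for $\psi$, and in case \textup{(i)} the map $\psi$ is a finite morphism.
\item[(b)] $X$ is smooth and projective, $\dim\Alb(X)\ge\dim X-1$, and either $X$ is not uniruled or $\f$ is a morphism.
\item[(c)] $X$ is homogeneous under a connected algebraic group $G$, and $\f(gx)=\theta(g)\f(x)$ for an endomorphism $\theta$ of $G$. In particular, $\f$ may be any translate of a surjective endomorphism of $G$.
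\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) covers every dominant rational map preserving an abelian fibration over a curve. It also shows that, for morphisms, the conjecture passes from the base to the total space of every invariant extremal Fano contraction of a smooth projective variety. This includes projective bundles over any smooth base; Meng, Wang and Yang \cite{MWY} treated projective bundles over abelian varieties and over varieties of Picard number one. Chen, Lin and Oguiso \cite{CLO} proved (b) for birational maps in Kodaira dimension zero. Part (c) was known for semiabelian varieties \cite{MS} and for endomorphisms of linear groups \cite{M2}. For height estimates on a single abelian variety that are sharp up to a constant, compare \cite{Sh}.
\end{remark}

We do not prove Conjecture~\ref{ksc} in general, nor can we allow rational maps in (ii). The next result shows what is at stake as soon as the fiber is the affine line.

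\begin{theorem}\label{limits}
\textup{(a)} Suppose that Conjecture~\ref{ksc} holds for all maps of the form
\[
B\times\Aff^1\rto B\times\Aff^1,\qquad (b,y)\mapsto\bigl(\psi(b),\,z(b)y^D+c(b)\bigr),\qquad D>\dd(\psi).
\]
Then every Zariski dense orbit of every dominant rational self-map over $\Qbar$ meets each proper closed subset in a finite set.

\textup{(b)} Over $\mathbb F_p(t)$, let $x=(1,1,0)\in\Aff^3$ and
\[
\f(u,v,w)=\bigl(tu,\ (1+t)v,\ (v-u-1)w^2+t\bigr).
\]
Then the orbit of $x$ is Zariski dense, while
\[
\la(\f,x)=1,\qquad \ua(\f,x)=2^{1-1/p},\qquad \dd(\f)=2.
\]
\end{theorem}

The conclusion of (a) is the geometric form of the dynamical Mordell--Lang conjecture over $\Qbar$; see \cite{X}. Part (b) disproves both the existence of $\alpha$ and the equality $\alpha=\dd$ in positive characteristic, as conjectured in \cite[Conjecture 1]{S} and \cite[Conjecture 3.15]{Z}. Unlike the function field examples of \cite{MSS}, it lives over a field with the Northcott property.

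Sections~\ref{notation} and~\ref{prelim} fix notation and collect the tools. Cases (i) and (ii) of Theorem~\ref{main} are proved in Section~\ref{proofab}, and (iii) is deduced from (ii) in Section~\ref{proofrc}. Sections~\ref{proofcor} and~\ref{prooflim} prove Corollary~\ref{cor} and Theorem~\ref{limits}. A lemma on units, used for (ii), is postponed to Section~\ref{aux}.

\section{Notation}\label{notation}

The following notation is in force throughout.
\begin{itemize}
\item[$E,F$] the function fields of $X$ and $B$, so that $F\subset E$.
\item[$\s$] the endomorphism $\f^*$ of $E$. It preserves $F$, and we fix an extension of $\s|_F$ to an automorphism of $\bar F$. For $P\in\ZZ[T]$, the action of $P(\s)$ on $E^*$ is written $u\mapsto u^{P(\s)}$.
\item[$Z^\s$] the base change along $\s$ of an object $Z$ over $F$ or $\bar F$. It has the same numerical invariants as $Z$.
\item[$X_\eta$] the generic fiber of $\pi$. A divisor is \emph{vertical} if it misses $X_\eta$, and \emph{horizontal} if none of its components does.
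\item[$\f_n$] the dominant map $X_\eta\rto X_\eta^{\s^n}$ induced by $\f^n$.
\item[$x_n$] the point $\f^n(x)$.
\item[$\|\cdot\|$] any norm on a finite-dimensional real vector space.
\item[$\ll$] inequality up to a positive factor independent of $n$.
\end{itemize}

If $\rho:X\rto W$ is a rational map, then
\begin{equation}\label{height}
h_W(\rho(y))\le C\,h_X(y)\quad\text{for all $y$ in the domain of $\rho$},
\end{equation}
because that domain is covered by finitely many open sets on which $\rho$ is given by homogeneous polynomials. By $\Alb(X)$ we mean the Albanese variety of a smooth projective model of $X$.

\section{Preliminary material}\label{prelim}

A dense orbit is not known to leave a given closed set for good. The first two lemmas allow us to change varieties in spite of this.

\begin{lemma}\label{regular}
Let $X$ be normal and let $\rho:X\rto W$ be a rational map.
\begin{enumerate}
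\item[(a)] If $\Phi:W\to W'$ is finite, then $\rho$ is defined wherever $\Phi\circ\rho$ is.
\item[(b)] If $\Phi:W\to W$ is finite and $\rho\circ\f=\Phi\circ\rho$, then $\rho$ is defined at every point of every dense orbit.
\item[(c)] If $\f$ has a dense orbit, then every $\s$-periodic element of $E$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\Phi\circ\rho$ sends $y$ into an affine open set $V$. Regular functions on the affine set $\Phi^{-1}(V)$ pull back to elements of $E$ that are integral over $\Ocal_{X,y}$, and so lie in $\Ocal_{X,y}$.

(b) If $\rho$ is defined at $x_{n+1}$, then it is defined at $x_n$ by (a). By density it is defined at infinitely many $x_n$.

(c) Suppose that $\s^lw=w$. One of $x_0,\dots,x_{l-1}$ has a dense $\f^l$-orbit. By (b), the map $w:X\rto\PP^1$ is defined on that orbit, and it takes a single value there.
\end{proof}

\begin{lemma}\label{cover}
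Suppose that $\s$ extends to an endomorphism of a finite extension $E'$ of $E$. Let $\nu:X'\to X$ be the normalization of $X$ in $E'$, with its induced self-map $\f'$. If $x$ has a dense orbit, then so does any $x'\in\nu^{-1}(x)$. Moreover $\dd(\f')=\dd(\f)$ and $h_{X'}(\f'^n(x'))\asymp h_X(x_n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{regular}(a), $\f'$ is defined above the domain of $\f$. The orbit of $x'$ is dense because $\nu$ is finite and $X'$ is irreducible. Dynamical degrees are unchanged by generically finite semiconjugacy \cite{DN,Dang}. Finally, $\nu$ extends to a finite map of projective closures, under which an ample divisor pulls back to an ample divisor.
\end{proof}

The next lemma is our main source of lower bounds for heights.

\begin{lemma}\label{key}
Let $X$ be normal and let $x$ have a dense orbit. Consider either of the following situations.
\begin{enumerate}
\item[(a)] $J$ is an abelian variety over $\Qbar$, $M=J(E)$, and $w=2$.
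\item[(b)] $\f$ is a morphism, $J=\GG_m$, $M=\Ocal(X)^*$, and $w=1$.
\end{enumerate}
Then $h_X(x_n)\gg\|\s^n\|^w$, where $\s$ acts on $(M/J(\Qbar))\otimes\RR$.
\end{lemma}

\begin{proof}
In both cases $M/J(\Qbar)$ is finitely generated; in (a) it is $\Hom(\Alb(X),J)$. Every $u\in M$ is defined along the orbit. In (a) this follows from Lemma~\ref{regular}(b), since $u$ factors through $\Alb(X)$, on which $\f$ induces a translate of an isogeny.

Write $J$ additively. Choose $u_1,\dots,u_m$ generating $M$ modulo constants, say $\s u_i=\sum_j a_{ij}u_j+c_i$. The $u_i$ and $c_i$ generate a $\s$-stable group $M_0$. Let $K$ be a number field over which $X$, $\f$, $x$, $J$ and $M_0$ are defined, and consider the linear maps
\[
e_i:M_0\otimes\QQ\to J(K)\otimes\QQ,\qquad u\mapsto u(x_i).
\]
If $u\in M_0$ is killed by every $e_i$, then it maps a dense set into the finite group $J(K)_{\rm tors}$, so it is a torsion constant. Hence $(e_0,\dots,e_N)$ is injective for some $N$, and it remains so after tensoring with $\RR$.

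Let $\Gamma\subset J(K)$ be a finitely generated group containing $u(x_i)$ for all $u\in M_0$ and $i\le N$. Let $\hat h$ be an ample symmetric N\'eron--Tate height in (a), and the Weil height in (b). Then $\hat h^{1/w}$ extends to a norm on $\Gamma\otimes\RR$. This is the positive definiteness of the N\'eron--Tate form in (a), and follows from the $S$-unit theorem in (b). So for fixed $u\in M_0$,
\[
\|\s^nu\|^w\ll\max_{i\le N}\hat h\bigl(u(x_{n+i})\bigr)\ll h_X(x_n),
\]
the second inequality coming from \eqref{height}. Apply this to $u_1,\dots,u_m$.
\end{proof}

\begin{lemma}\label{equal}
Let $g$ be a surjective endomorphism of a projective variety $W$ of dimension $s\ge1$. Suppose that $\deg g=q^s$ and $\dd(g)\le q$, where $q>1$. Then $\la(g,y)\ge q$ whenever $y$ has infinite orbit.
\end{lemma}

\begin{proof}
Let $H$ be ample. The class $H_n=(g^*)^{-n}H\in N^1(W)_\QQ$ is ample, and
\[
H_n\cdot H^{s-1}=q^{-ns}\,H\cdot((g^n)^*H)^{s-1}\le q^{-n+o(n)}.
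\]
Given $1<q'<q$, it follows that $H-q'^nH_n$ is ample for some $n\ge1$. Then so is $(g^n)^*H-q'^nH$, whence $h_H\circ g^n\ge q'^nh_H-O(1)$. Heights tend to infinity along the orbit by Northcott's theorem, so $\la(g,y)\ge q'$.
\end{proof}

\begin{lemma}\label{exp}
Let a linear algebraic group $N$ act on a quasi-projective variety $Z\subset\PP^e$ in characteristic zero, and fix $m$. The maps
\[
\Aff^m\to\PP^e,\qquad t\mapsto\exp(t_1\xi_1)\cdots\exp(t_m\xi_m)z,
\]
with $z\in Z$ and nilpotent $\xi_i\in\Lie N$ defined over any extension field, are given by polynomials of bounded degree.
\end{lemma}

\begin{proof}
They are restrictions of one morphism $\Aff^m\times\mathcal N^m\times Z\to\PP^e$, where $\mathcal N$ is the nilpotent cone. Cover its source by finitely many open sets on which it is given by polynomials.
\end{proof}

\section{Proof of Theorem~\ref{main} in cases (i) and (ii)}\label{proofab}

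By Lemma~\ref{cover} we may assume that $X$ and $B$ are normal. In case (i), let $G/F$ be the Albanese variety of a smooth projective model of $X_\eta$. In case (ii), let it be the generalized Albanese variety of $X_\eta$, which is universal for morphisms to semiabelian varieties \cite{Se}. Write
\[
0\to T\to G\to A\to0
\]
with $T$ a torus and $A$ abelian, so $T=0$ in case (i).

Summing the Albanese maps based at the conjugates of a general closed point gives a map $a:X_\eta\rto G$ defined over $F$, which is a morphism in case (ii). It is generically finite by hypothesis, and differences of its values generate $G$. Functoriality gives a homomorphism $f:G\to G^\s$ with
\begin{equation}\label{affine}
a^\s\circ\f_1=f\circ a+\text{constant}.
\end{equation}
Since $\f_1$ is dominant, $f$ is surjective, and so it is an isogeny.

\begin{claim}\label{isotrivial}
There is an abelian variety $A_0/\Qbar$ with $A_{\bar F}\cong(A_0)_{\bar F}$.
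\end{claim}

\begin{proof}
Choose a polarization $\lambda$ of $A$. Choose a number field $K$ such that $B$ and $\psi$ are defined over $K$, and such that $A$, $\lambda$ and the isogeny $A\to A^\s$ are defined over $K(B)$. All the $A^{\s^n}$ are then $K(B)$-isogenous to $A$.

Over a finitely generated extension of $\QQ$, an isogeny class of abelian varieties contains only finitely many isomorphism classes, by Faltings \cite[Chapter VI]{FW}. An abelian variety has only finitely many polarizations of a given degree up to automorphism \cite{NN}. Hence the pairs $(A,\lambda)^{\s^n}$ define finitely many points of the coarse moduli space. Since $\s$ is injective, the affine coordinates of the moduli point of $(A,\lambda)$ are $\s$-periodic. They are constant by Lemma~\ref{regular}(c).
\end{proof}

We next trivialize $A$ and $T$ compatibly with the dynamics. Let $F'/F$ be the splitting field of the Galois representation
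\[
\Hom_{\bar F}(T,\GG_m)_\QQ\oplus\Hom_{\bar F}(A,A_0)_\QQ.
\]
The corresponding representation for $G^\s$ has splitting field $F\cdot\s(F')$, and $f$ identifies the two representations. Therefore $\s(F')\subset F'$, and $\s$ extends to the field $E'=E\otimes_FF'$.

Using Lemma~\ref{cover}, we replace $X$ and $B$ by their normalizations in $E'$ and $F'$. This only extends scalars on the generic fiber, and in case (ii) all three maps remain morphisms. We may thus assume that $A=(A_0)_F$ and $T=\GG_m^t$. Now $f$ induces an element $f_0\in\End(A_0)$ and an endomorphism $M$ of the character group $\ZZ^t$. Iterating \eqref{affine} gives
\begin{equation}\label{iterate}
a^{\s^n}\circ\f_n=f_n\circ a,
\end{equation}
where $f_n:G\to G^{\s^n}$ is a translate of a homomorphism inducing $f_0^n$ and $M^n$.

\begin{claim}\label{degree}
We have $\deg_\pi(\f^n)\ll\|f_0^n\|^2+\|M^n\|$.
\end{claim}

\begin{proof}
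Let $p:\bar G\to A$ be the $(\PP^1)^t$-bundle compactifying $G$, let $D$ be its boundary, and let $\Theta$ be ample on $A_0$. The bundle is built from elements of $\Pic^0(A)$, so $D$ is nef and $N=D+p^*\Theta$ is ample. Thus $a^*N$ is nef and big on a projective model of $X_\eta$, and $c\,a^*N-H$ is linearly equivalent to an effective divisor for some $c$. The same holds after applying $\s^n$. By \eqref{iterate}, on a model resolving all the maps,
\[
\deg_\pi(\f^n)\le c^r\,(f_n\circ a)^*N^{\s^n}\cdot(a^*N)^{r-1}.
\]

The class of $e^*\Theta$ is a quadratic function of $e\in\End(A_0)$. So $C\|f_0^n\|^2\Theta-(f_0^n)^*\Theta$ is nef for a fixed $C$, and $p^*\Theta$ contributes $O(\|f_0^n\|^2)$.

Locally over $A$, choose torus coordinates $z_1,\dots,z_t$ on $G$. The coefficient of $a^*D$ at a divisorial valuation $v$ is $\sum_i|v(z_i\circ a)|$. Torus coordinates on $G^{\s^n}$ pull back under $f_n$ to monomials in the $z_i$ with exponent matrix $M^n$, multiplied by local units on $A$. Hence $(f_n\circ a)^*D^{\s^n}\le C\|M^n\|\,a^*D$, and $D$ contributes $O(\|M^n\|)$.
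\end{proof}

Let $\bar a\in A_0(E)$ be the composite of $a$ with $G\to A$. By \eqref{iterate}, we have $\s^n\bar a=f_0^n\circ\bar a$ modulo $A_0(F)$. The map
\[
\End(A_0)\to A_0(E)/A_0(F),\qquad e\mapsto e\circ\bar a,
\]
is injective, because differences of values of $\bar a$ generate $A$. Lemma~\ref{key}(a) therefore gives
\begin{equation}\label{abelian}
h_X(x_n)\gg\|f_0^n\|^2.
\end{equation}
In case (i) there is no torus, so Claim~\ref{degree} yields $h_X(x_n)\gg\deg_\pi(\f^n)$. Together with \eqref{upper} and \eqref{product}, this proves the theorem in that case.

Now consider case (ii), with $\dd(\f)>\dd(\psi)$. Put $\dd_A=\lim\|f_0^n\|^{2/n}$ and let $\mu$ be the spectral radius of $M$. If $\dd_A\ge\dd(\f)$, then \eqref{abelian} finishes the proof. Otherwise \eqref{product} and Claim~\ref{degree} give
\[
\mu\ge\dd(\f)>\max\{\dd_A,\dd(\psi)\}.
\]
Let $P$ be the minimal polynomial over $\QQ$ of an eigenvalue of $M$ of modulus $\mu$, and choose a character $\chi\ne0$ of $T$ with $P(M)\chi=0$. We will turn $\chi$ into a unit on $X$.

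Let $Q$ be the minimal polynomial of the linear part of the map induced by $\psi$ on $\Alb(B)$. Apply Lemma~\ref{key}(a) and \eqref{upper} to the dense $\psi$-orbit of $\pi(x)$, with $J=\Alb(B)$. This shows that the roots of $Q$ have modulus at most $\dd(\psi)^{1/2}$. In particular $Q$ is prime to $P$.

The extension $G$ is classified by a homomorphism $\kappa:\ZZ^t\to A_0^\vee(F)$, and the existence of $f$ gives
\[
\kappa\circ M=f_0^\vee\circ\s\circ\kappa.
\]
The operators $f_0^\vee$ and $\s$ commute on $A_0^\vee(F)$. The first is killed by a polynomial with roots of modulus at most $\dd_A^{1/2}$, and the second satisfies $(\s-1)Q(\s)=0$. So their product is killed by a non-zero integer polynomial whose roots have modulus at most $(\dd_A\dd(\psi))^{1/2}<\mu$. That polynomial is prime to $P$, so $\kappa(\chi)$ is torsion.

After replacing $\chi$ by a multiple, it extends to a character of $G$. Then $u=\chi\circ a$ is a unit on $X_\eta$, no non-zero power of $u$ lies in $F$, and $u^{P(\s)}\in F^*$ by \eqref{affine}. Lemma~\ref{units} below provides $m\ge1$ and $s\in F^*$ with
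\[
s\,u^{mQ(\s)}\in\Ocal(X)^*.
\]
The class of this unit in $(E^*/F^*)\otimes\QQ$ is killed by $P(\s)$, and it is non-zero because $Q$ is prime to $P$. So every root of $P$ is an eigenvalue of $\s$ on $\Ocal(X)^*/\Qbar^*$. Lemma~\ref{key}(b) gives $\la(\f,x)\ge\mu\ge\dd(\f)$, and \eqref{upper} completes the proof.\qed

\section{Proof of Theorem~\ref{main} in case (iii)}\label{proofrc}

We divide into cases according to whether the ramification is totally invariant, following Meng--Zhang \cite{MZ} and Meng--Wang--Yang \cite{MWY}. The quotient in Case 1 is a variant of their dynamical Iitaka fibration, which rests on Nakayama's Chow reduction. The use of the logarithmic tangent sheaf in Case 2 goes back to Hwang and Nakayama \cite{HN}. What allows an arbitrary base is Claim~\ref{null} together with case (ii).

Write $\f^*H_X\equiv qH_X$ on $Y$. By \eqref{product} we have $q=\dd(\f)>\dd(\psi)$. The maps $\f$ and $\psi$ are finite, and $\deg\f=q^r\deg\psi$. If $B$ is a point, Lemma~\ref{equal} applies. So assume that $d=\dim B\ge1$, and let $H$ now denote a very ample divisor on $B$.

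Since $Y$ is rationally connected, the kernel $V$ of $N^1(X)_\QQ\to N^1(Y)_\QQ$ is spanned by vertical prime divisors. Each of these is contained in the pullback of an ample divisor, so $\f^*|_V$ has spectral radius at most $\dd(\psi)<q$. Hence $L=\lim q^{-n}(\f^n)^*H_X$ exists and lies in $H_X+V$. After scaling, $L$ is a nef Cartier divisor, ample on $Y$, with $\f^*L\equiv qL$. Put
\[
\ell=L^r\cdot Y>0,\qquad \beta=L^r\cdot\pi^*H^{d-1}.
\]

We first check that $L\cdot\beta=0$. There is a $c$ such that
\[
L^{r+1}\cdot\pi^*N^{d-1}\le c\,H\cdot N^{d-1}\quad\text{for all nef $N$ on $B$}.
\]
To see this, bound $L$ by a very ample divisor $L'$, and bound the effective cycle $\pi_*(L'^{r+1})$ by a member of $|cH|$. Taking $N=(\psi^*)^{-n}H$ and using the projection formula, we get
\[
q^nL\cdot\beta=(\deg\psi)^n\,L^{r+1}\cdot\pi^*N^{d-1}\le c\,(\psi^n)^*H\cdot H^{d-1}.
\]
As $q>\dd(\psi)$, this forces $L\cdot\beta=0$.

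For a prime divisor $Z$ on $X$, the number $Z\cdot\beta$ is a non-negative integer. Call $Z$ \emph{null} if it is zero. This property does not depend on the ample divisor $H$. So by the projection formula, $Z$ is null if and only if $\f(Z)$ is. Let $R$ be the horizontal part of the ramification divisor of $\f$.

\begin{claim}\label{null}
Every component of $R$ is null.
\end{claim}

\begin{proof}
Fix $n$, let $C\subset B$ be the intersection of $d-1$ general members of $|H|$, and put $X_0=\pi^{-1}(C)$. Let $X_n$ be the normalization of the main component of the base change of $X$ along $\psi^n:C\to B$. Then $\f^n$ induces a finite map $g:X_0\to X_n$ over $C$ of degree $q^{nr}$. Writing $L$ also for its pullback to $X_n$, we have $g^*L\equiv q^nL$. So $L^{r+1}=0$ on $X_n$.

No non-zero section of $mL$ on $X_n$ vanishes on a general fiber, since otherwise $0=mL^{r+1}\ge\ell$. Hence $h^0(X_n,mL)\le\ell m^r/r!+O(m^{r-1})$. Since $L$ is nef, $h^i(X_n,mL)=O(m^{r+1-i})$ by \cite[Theorem 1.4.40]{L}. Riemann--Roch on the normal variety $X_n$ now gives
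\[
-\frac{K_{X_n}\cdot L^r}{2\,r!}m^r+O(m^{r-1})=\chi(X_n,mL)\le\frac{\ell}{r!}m^r+O(m^{r-1}).
\]
Thus $K_{X_n}\cdot L^r\ge-2\ell$.

The ramification divisor of $g$ is effective, and it contains the restriction of $\sum_{j<n}(\f^j)^*R$. Also $g^*K_{X_n}\cdot L^r=K_{X_n}\cdot L^r$. Therefore
\[
\sum_{j<n}(\f^j)^*R\cdot\beta\le K_{X_0}\cdot L^r+2\ell=\bigl(K_X+(d-1)\pi^*H\bigr)\cdot\beta+2\ell.
\]
The right side is independent of $n$, and the terms on the left are non-negative integers. So $(\f^j)^*R\cdot\beta=0$ for some $j$, which proves the claim.
\end{proof}

Let $\mathcal S$ be the set of components of the divisors $(\f^j)^*R$ for $j\ge0$. All of them are null.

\medskip\noindent\textbf{Case 1: $\mathcal S$ is infinite.}
Let $E_1$ be the ring of functions in $E$ all of whose poles are null. The zeros of a non-zero such function are null too, so $E_1$ is a field. It is $\s$-stable. It is algebraically closed in $E$, since the poles of a root of a monic polynomial are among the poles of the coefficients.

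The operator $\f^*$ on $\Pic(X)_\QQ$ is killed by a non-zero polynomial, as this is true on both $\Pic^0(X)$ and $N^1(X)$. The divisors $(\f^j)^*R$ themselves span an infinite-dimensional space. So some non-zero combination of them is principal, and $E_1$ has transcendence degree $s\ge1$.

The field $E_1$ defines a rational map $\rho:X\rto W$ with irreducible general fibers. We take $W$ to be the normalization of the closure of the family of these fibers in the Chow variety of $X$. Let $g:W\rto W$ be induced by $\s$. The finite map $\f$ sends a general fiber onto another one. So $\f_*=[m]\circ g$ as maps from $W$ to the Chow variety, where $[m]$ multiplies cycles by a suitable integer. Both $\f_*$ and $[m]$ are morphisms on the normal variety $W$, and $[m]$ is finite. By Lemma~\ref{regular}, $g$ is a morphism, hence finite, and $\rho$ is defined along the orbit of $x$.

The map $(\rho,\pi):X\rto W\times B$ is dominant. Otherwise a transcendence basis of $E_1$ would satisfy a relation over $F$. Specializing its coefficients at a general $b\in B$ would give a non-zero element of $E_1$ vanishing on $\pi^{-1}(b)$, and so a null divisor $Z\supset\pi^{-1}(b)$. But cutting $Z$ by $d-1$ general members of $|H|$ through $b$ shows that $Z\cdot\beta\ge\ell$.

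Let $\Gamma$ be the closure of a general fiber of $(\rho,\pi)$. Then $L^{r-s}\cdot\Gamma>0$, and $\f^*\Gamma$ is a sum of $\deg g\cdot\deg\psi$ such fibers. Intersecting with $(\f^*L)^{r-s}$ gives
\[
q^{r-s}\deg g\cdot\deg\psi=\deg\f=q^r\deg\psi.
\]
So $\deg g=q^s$, while $\dd(g)\le q$ by \eqref{product}. Lemma~\ref{equal} and \eqref{height} give $\la(\f,x)\ge q$, as required.

\medskip\noindent\textbf{Case 2: $\mathcal S$ is finite.}
Let $D$ be the union of its members. Then $\f^{-1}(D)\subset D$, and counting components shows that $\f^{-1}(D)=D$. So $\f$ restricts to a self-morphism of $X\smallsetminus D$, and this open set contains the orbit of $x$. By case (ii), it suffices to show that $U=Y\smallsetminus D$ is a torus.

Let $\Tcal$ be the reflexive sheaf of vector fields on $Y$ tangent to $D$. The finite flat map $\f_1:Y\to Y^\s$ is \'etale outside $D$, so $\f_1^*\Tcal^\s\cong\Tcal$, as one checks in codimension one. The projection formula then gives
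\[
q^{r-i}\,\mathrm{ch}_i(\Tcal)\cdot L^{r-i}=q^r\,\mathrm{ch}_i(\Tcal)\cdot L^{r-i},
\]
so these numbers vanish for $i\ge1$. A subsheaf $\mathcal G\subset\Tcal$ of slope $\mu>0$ would give a subsheaf $\f_1^*\mathcal G^\s$ of slope $q\mu$. Slopes of subsheaves are bounded above, so $\Tcal$ is semistable.

Embed $\bar F$ in $\mathbb C$. A reflexive semistable sheaf with $\mathrm{ch}_1\cdot L^{r-1}=\mathrm{ch}_2\cdot L^{r-2}=0$ is a successive extension of unitary flat bundles \cite[Theorems 1 and 2]{Si}. Since $Y$ is simply connected and $H^1(Y,\Ocal_Y)=0$, the sheaf $\Tcal$ is trivial. Hence the linear algebraic group $N=\operatorname{Aut}^0(Y,D)$, whose Lie algebra is $H^0(Y,\Tcal)$, has dimension $r$ and acts transitively on $U$.

Suppose that $N$ contains a copy of $\GG_a$, and let $\gamma:\Aff^1\to U$ be one of its orbit maps. The map $\f_n$ identifies $\Lie N$ with $\Lie N^{\s^n}$, so $\f_n\circ\gamma$ is an integral curve of an element of $\Lie N^{\s^n}$. It lifts along the finite \'etale orbit map $N^{\s^n}\to U^{\s^n}$ to a homomorphism $\GG_a\to N^{\s^n}$. By Lemma~\ref{exp}, transported by $\s^n$, the $L$-degree of $\f_n\circ\gamma$ is bounded independently of $n$. But this degree is $q^n$ times that of $\gamma$, a contradiction. So $N$ is a torus, and hence so is $U$.\qed

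\section{Proof of Corollary~\ref{cor}}\label{proofcor}

(a) We may assume that $X$ is normal and, by Theorem~\ref{main}, that $\dd(\f)=\dd(\psi)$. The map $\pi$ is defined along the orbit, by Lemma~\ref{regular}(b) in case (i). So \eqref{height} gives $\la(\f,x)\ge\alpha(\psi,\pi(x))=\dd(\f)$.

(b) Suppose that there is a dense orbit. The image of $X$ in $\Alb(X)$ then has a dense set of points over a number field. By \cite{F} it is a translate of an abelian subvariety, so it is all of $\Alb(X)$. If it has dimension $\dim X$, apply (a) over a point.

Otherwise let $X\to B\to\Alb(X)$ be the Stein factorization. The induced map $\psi$ on $B$ is a finite morphism by Lemma~\ref{regular}(a), and it satisfies the conjecture by (a) applied over a point. The fiber $Y$ is a smooth curve. If its genus is positive, we are in case (i). If its genus is zero, then $X$ is uniruled, so $\f$ is a morphism and we are in case (iii). Now apply (a) again.

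(c) Let $N\subset G$ be generated by all subgroups isomorphic to $\GG_a$. It is a connected linear normal subgroup, and $\theta(N)\subset N$. Unipotent elements lift along surjections of linear groups, so $G/N$ contains no $\GG_a$. By Chevalley's theorem it is semiabelian, and hence so is $B=N\backslash X$. The induced morphism $\psi$ of $B$ satisfies the conjecture by (a) applied over a point. If $X=B$ we are done. Otherwise, by \eqref{product} and \eqref{height}, it suffices to bound $\deg_\pi(\f^n)$ for $\pi:X\to B$.

Choose nilpotent $\xi_1,\dots,\xi_m\in\Lie N$ such that $t\mapsto\prod\exp(t_i\xi_i)$ is dominant onto $N$, and let $y$ be a geometric generic point of $X$. Restricting $t\mapsto\prod\exp(t_i\xi_i)y$ to a general affine subspace of dimension $r$ gives a dominant generically finite map $e:\PP^r\rto Ny$ to the fiber through $y$. We have
\[
\f^n(e(t))=\prod_i\exp\bigl(t_i\,d\theta^n(\xi_i)\bigr)\,\f^n(y).
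\]
By Lemma~\ref{exp}, this is given by polynomials of degree at most some $D$ independent of $n$. Hence $\deg_\pi(\f^n)\le D\,\bigl(\Ocal_{\PP^r}(1)\cdot(e^*H)^{r-1}\bigr)$.\qed

\section{Proof of Theorem~\ref{limits}}\label{prooflim}

In both parts, each return of the base orbit to a hypersurface erases the height accumulated in the fiber.

(a) Suppose that a dense orbit $b_n=\psi^n(b_0)$ in $B\subset\PP^N$ meets a proper closed set infinitely often. The orbit is defined over a number field $K$, so it avoids any hyperplane whose coefficients are linearly independent over $K$. Let $c_1,\dots,c_N$ be affine coordinates on the complement of such a hyperplane. Choose a polynomial $z$ in the $c_i$, non-zero on $B$, such that $S=\{n:z(b_n)=0\}$ is infinite. Put $h_n=h_B(b_n)$, computed in these coordinates, and choose $C\ge1$ so that for all $n$ and $i$,
\[
h_{n+1}\le Ch_n,\qquad h(z(b_n))+h(c_i(b_n))+\log2\le Ch_n.
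\]

Since $B$ has only countably many closed subsets, there is a subsequence $b_{m_j}$ meeting each proper closed subset finitely often. Let $r_j$ be the largest element of $S$ less than $m_j$. Then $r_j\to\infty$, so $h_{r_j}\to\infty$ by Northcott's theorem. After passing to a subsequence, one coordinate $c=c_i$ satisfies $h(c(b_{r_j}))\ge h_{r_j}/N$ for all $j$. Put $\epsilon=1/(NC)$, choose an integer $D>\max\{\dd(\psi),\,2C+C/\epsilon\}$, and define
\[
\f(b,y)=\bigl(\psi(b),\,z(b)y^D+c(b)\bigr),\qquad (b_n,y_n)=\f^n(b_0,0).
\]
For $n\in S$ we have $y_{n+1}=c(b_n)$. So by \eqref{upper} and \eqref{product},
\[
\la(\f,(b_0,0))\le\dd(\psi)<D=\dd(\f).
\]
It remains to prove that this orbit is dense.

The ratio $h(y_n)/h_n$ is at least $\epsilon$ at $n=r_j+1$. If it is at least $\epsilon$ at some $n\notin S$, then
\[
h(y_{n+1})\ge D\,h(y_n)-Ch_n\ge2C\,h(y_n),
\]
so the ratio at least doubles. For fixed $k$ and large $j$, the interval $(r_j,m_j+k]$ misses $S$. The ratio is then at least $2^k\epsilon$ at $n=m_j+k$.

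Suppose that $\sum_{i=0}^ea_i(b_n)y_n^i=0$ for all $n$, where the $a_i$ are polynomials and $a_e\ne0$ on $B$. Then $h(y_n)\le C'h_n$ whenever $a_e(b_n)\ne0$. For fixed $k$, this applies to $n=m_j+k$ for all large $j$. Taking $2^k\epsilon>C'$ gives a contradiction.

\medskip
(b) The degree of $\f^n$ lies between $2^n$ and $2^{n+1}$, so $\dd(\f)=2$. We have $\f^n(x)=(t^n,(1+t)^n,w_n)$ with $w_n\in\mathbb F_p[t]$, and the height of this point is $\max\{n,\deg w_n\}$.

As in Lech's classical example, $(1+t)^n-t^n-1$ vanishes exactly when $n$ is a power of $p$. So $w_{p^k+1}=t$ for all $k\ge0$. When $n\ge1$ is not a power of $p$, we have $2\deg w_n\le\deg w_{n+1}\le2\deg w_n+n$. Therefore
\[
2^{n-p^k-1}\le\deg w_n\le(n+1)2^{n-p^k-1}\qquad(p^k<n\le p^{k+1}).
\]
This gives the stated values of $\la$ and $\ua$.

If the orbit were not dense, it would satisfy an equation $\sum_{i=0}^ea_i(u,v)w^i=0$ with coefficients in $\mathbb F_p[t]$ and $a_e\ne0$. Let $m$ be the number of monomials in $a_e$. The elements $t^i(1+t)^j$ are distinct, so by the Vandermonde determinant, $a_e(t^n,(1+t)^n)$ cannot vanish for $m$ consecutive values of $n$. Choose $n\in(p^{k+1}-m,p^{k+1}]$ where it is non-zero. The leading term of the equation then has $t$-degree at least $e\deg w_n$, while the other terms have degree at most $(e-1)\deg w_n+O(n)$. This is impossible for large $k$.\qed

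\section{An auxiliary lemma}\label{aux}

It remains to supply the result on units used in Section~\ref{proofab}.

\begin{lemma}\label{units}
Let $\pi:X\to B$ be an invariant fibration of normal varieties, where $\f,\psi,\pi$ are morphisms. Let $Q$ be the minimal polynomial of the linear part of the map $\Psi$ induced by $\psi$ on $\Alb(B)$. Let $P$ be a monic irreducible integer polynomial with a root of modulus greater than $\dd(\psi)$. If $u$ is a unit on $X_\eta$ with $u^{P(\s)}\in F^*$, then $s\,u^{mQ(\s)}\in\Ocal(X)^*$ for some $m\ge1$ and $s\in F^*$.
\end{lemma}

\begin{proof}
We may assume that $\dim B>0$. Choose a smooth projective model $\bar B$ of $B$, and a proper birational map $\tilde X\to X$ with $\tilde X$ smooth, such that $\pi$ induces a morphism $p:\tilde X\to\bar B$. Let $B^\circ\subset\bar B$ be a dense open set over which $p$ is smooth and surjective with irreducible fibers. Let $I$ be the finite set of prime divisors of $\tilde X$ lying over the complement of $B^\circ$. The divisor $D_n=\dv(\s^nu)$ on $\tilde X$ is vertical, so
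\[
D_n=p^*d_n+\sum_{Z\in I}c_{n,Z}Z,
\]
where $d_n$ is the closure in $\bar B$ of a divisor on $B^\circ$.

We first bound these divisors. Choose a hypersurface section $\Delta$ of $B$ with $\pm\dv(u)\le\pi^*\Delta$ on $X$. For a local equation $\tau$ of $\Delta$, this says that $\tau u$ and $\tau/u$ are regular. Since $\f$ is a morphism, it follows that $\pm\dv(\s^nu)\le\pi^*(\psi^n)^*\Delta$, on $\tilde X$ as well as on $X$. Let $\Delta_n$ be the member corresponding to $\Delta$ of the linear system on $\bar B$, without fixed part, defined by $\psi^n$. Then
\[
\pm D_n\le p^*\Delta_n,\qquad \pm d_n\le\Delta_n,\qquad \deg\Delta_n\le\dd(\psi)^{n}e^{o(n)}.
\]
The norm of the numerical class of an effective divisor is bounded by a constant times its degree. So the class of $d_n$ in $N^1(\bar B)_\RR$ is $O(\deg\Delta_n)$. Also
\[
|c_{n,Z}|\le2\operatorname{ord}_Z(p^*\Delta_n)\ll\deg\Delta_n,
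\]
as one sees by taking degrees on a projective compactification of $\tilde X$ to which $p$ extends.

Let $V$ be the space of vertical $\QQ$-divisors on $\tilde X$, modulo pullbacks of numerically trivial $\QQ$-divisors on $\bar B$. It is a quotient of $N^1(\bar B)_\QQ\oplus\QQ^I$, and we have shown that the classes $[D_n]\in V$ have norm at most $\dd(\psi)^ne^{o(n)}$. These classes satisfy the linear recurrence with characteristic polynomial $P$. Hence
\[
[D_n]=\sum_{P(\gamma)=0}\gamma^nv_\gamma
\]
with Galois conjugate vectors $v_\gamma\in V\otimes\Qbar$. The growth bound forces $v_\gamma=0$ for the roots of largest modulus, and so for all roots. Thus $[D_0]=0$.

A multiple of a numerically trivial divisor on $\bar B$ is linearly equivalent to the pullback of an algebraically trivial divisor on $\Alb(B)$. So after replacing $u$ by an element of $F^*u^m$, we have $\dv(u)=\rho^*e$. Here $\rho=\alb\circ p$, and $e$ is an algebraically trivial divisor on $\Alb(B)$ whose support does not contain the image of $\rho$.

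Since $\f^j$ is a morphism, it lifts to a morphism from a proper modification of $\tilde X$ to $\tilde X$. Pulling back the last equality gives $\dv(\s^ju)=\rho^*(\Psi^j)^*e$ for all $j$. Finally, $Q(\Psi^*)$ kills $\Pic^0(\Alb(B))$, so $Q(\Psi^*)e$ is principal. Hence $u^{Q(\s)}$ has the same divisor on $\tilde X$ as some element of $F^*$. Their quotient is a unit on $\tilde X$, and therefore on $X$.
\end{proof}

\end{document}
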